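# Complex slow modes in passive advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slow modes of the Kraichnan model form towers over the scaling zero modes of the multi-particle operators $M_n$. We determine the dimensions of all zero modes with non-negative real part, to first order in the roughness $\xi$ of the velocity. The first-order coefficients are the eigenvalues of an explicit binary collision operator. We then prove that the dimensions are not all real, contrary to the expectation of Bernard, Gawędzki and Kupiainen. Non-real dimensions occur for small $\xi>0$ in every space dimension $d\ge2$. In three dimensions they occur among the isotropic, permutation-symmetric modes. The statistics of nearby Lagrangian trajectories therefore contain log-periodic terms.

## 1. Introduction

A scalar carried by a rough random flow is intermittent even when the flow is Gaussian. In Kraichnan's model [1] this was explained by the scaling zero modes of the operators $M_n$ that govern the relative motion of $n$ fluid particles [2, 3, 4]. Bernard, Gawędzki and Kupiainen [5] argued that the same modes organize the transition probabilities of particles starting close together:

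$$P_n(t,x;0,x_0/L)\ \sim\sum_{i,\ p\ge0}L^{-\sigma_i-\gamma p}\ \overline{\psi_{i,p}(t,x)}\ \phi_{i,p}(x_0),\qquad L\to\infty. \tag{1.1}$$

Here $\gamma=2-\xi$, the $\phi_{i,0}$ are zero modes of dimension $\sigma_i$, and the $\phi_{i,p}$ are their descendants. For $n>2$ the $\sigma_i$ were left undetermined. The authors expected them to be real (footnote in Sect. 5 of [5]) and raised the possibility of complex pairs as an open problem (Sect. 3).

Later work has concentrated on the lowest modes. The modes that reduce at $\xi=0$ to polynomials of degree $n$ in $n$ points were treated to first order in [2, 6] and to higher orders in [7, 8, 9]. Isotropic three-point modes were studied in [10]; see [11] for a review. On the rigorous side, the particle motion was constructed in [12] and its Green functions were bounded in [13]. Leading anomalous exponents have recently been established for a related time-independent flow [14]. To our knowledge, neither the full first-order spectrum nor a non-real dimension has been obtained.

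We obtain both. Theorem 1 reduces the first-order spectrum to linear algebra, for all $n$, $d$ and symmetry sectors. Theorem 2 gives an isotropic, permutation-symmetric zero mode of $M_{25}$ in $d=3$ with non-real dimension. Theorem 3 gives non-real dimensions for every $d\geq2$ and all large $n$.

Several ideas are borrowed. The form of the first-order correction extends the logarithmic ansatz of [6]. The language of composite operators comes from [7], and the picture of many condensed gradients is close to that of [15]. Complex one-loop dimensions of high operators were found in another setting, the Wilson–Fisher fixed point in non-integer dimension, in [16].

The paper is organized as follows. Sect. 2 turns the zero mode problem into an ordinary eigenvalue problem. Sect. 3 derives the collision operator. Sects. 4 and 5 exhibit its non-real eigenvalues. Two appendices contain the algebra.

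## 2. Zero modes and a transfer operator

Let $d\ge2$ and $0\le\xi\le1$. With the normalization $D=1$ of [5],

$$M_n=\sum_{i<j}d^{\alpha\beta}(x_{ij})\,\partial_i^\alpha\partial_j^\beta,\qquad d^{\alpha\beta}(x)=|x|^\xi\Big[\delta^{\alpha\beta}+\frac{\xi}{d-1}\big(\delta^{\alpha\beta}-\hat x^\alpha\hat x^\beta\big)\Big].$$

It acts on translation-invariant functions, which we view as functions on the Euclidean space $\{\sum x_i=0\}$. Let $B$ and $S$ be the unit ball and sphere of that space, and $\Omega$ the set of configurations of distinct points. At $\xi=0$ we have $M_n=-\frac12\Delta$.

Write $\Pi(\omega)=1-\omega\otimes\omega$. For $\xi>0$ the symbol of $M_n$ is a positive multiple of $\int|\sum_je^{ik\cdot x_j}\Pi(\hat k)p_j|^2|k|^{-d-\xi}dk$. So $M_n$ is elliptic on $\Omega$.

A **zero mode of dimension** $\sigma$, with $\mathrm{Re}\,\sigma\ge0$, is a non-zero function $f$ that is smooth on $\Omega$, bounded on $S\cap\Omega$, and satisfies $M_nf=0$ and $f(\lambda x)=\lambda^\sigma f(x)$.

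Let $X_t$ be the diffusion on $\Omega$ generated by $-M_n$. Its transition density is $P_n$. On functions of $r=|x_{ij}|$ the generator is $r^{1-d}\partial_r\,r^{d-1+\xi}\partial_r$. Hence $2r^\gamma/\gamma^2$ is a squared Bessel process of dimension $2d/\gamma\ge2$. Such a process does not hit zero or explode, and its running maximum has all moments. It also dominates the process started at zero, whose law at time $t$ is $t\chi^2_{2d/\gamma}$ [17].

Let $\tau$ be the exit time from $B$, and put $W=\sum_{i<j}|x_{ij}|^{-1/2}$. Uniformly in $\xi$ and $x\in B\cap\Omega$, the Bessel comparison gives:

- for fixed $t>0$, $\ \mathbf P_x(\min|X_{t,ij}|<\delta)\to0$ as $\delta\to0$;
- $\mathbf E_x\int_0^1W(X_t)\,dt\le C$ and $\mathbf P_x(\tau>1)\le1-c$.

The Markov property at integer times then yields

$$\mathbf E_x\int_0^\tau W(X_t)\,dt\le C. \tag{2.1}$$

For a bounded Borel function $u$ on $S\cap\Omega$, define

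$$U[u](x)=\mathbf E_x\,u(X_\tau),\qquad (Q_su)(x)=U[u](e^{-s}x)\quad(x\in S\cap\Omega).$$

The function $U[u]$ is smooth and annihilated by $M_n$ in $B\cap\Omega$. By scaling and the strong Markov property, $Q_s$ is a semigroup. Zero modes of dimension $\sigma$ correspond exactly to solutions of $Q_su=e^{-s\sigma}u$ for all $s\ge0$. Indeed, for such $u$ we have $U[u]=|x|^\sigma u(\hat x)$, and the converse is optional stopping.

At $\xi=0$, $Q_s^0$ is the Poisson operator. It is compact for $s>0$, with eigenvalues $e^{-ks}$ on the spaces $\mathcal H_k$ of harmonic polynomials of degree $k$. Denote its spectral projections by $\pi_k$.

**Lemma 1.** *As $\xi\to0$, $\|Q_s-Q_s^0\|\to0$ in the operator norm for the supremum norm, uniformly in $s\ge1$.*

*Proof.* Let $|u|\le1$ and $\epsilon>0$. First take a compact set $K\subset B\cap\Omega$. The diagonals are polar for Brownian motion. So there is a smooth domain $D$ with $K\subset D\subset B$ and $\bar D\subset\Omega$, such that Brownian motion from $K$ leaves $D$ through $S$ with probability at least $1-\epsilon$. On $\bar D$ the coefficients of $M_n$ converge smoothly. By the Schauder estimates the Poisson kernels of $D$ converge uniformly on $K\times\partial D$. Hence $U[u]-U^0[u]\to0$ on $K$, uniformly in $u$.

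Now let $|x|\le e^{-1}$. The coefficients are bounded in $B$. We may therefore choose a small $t$, and then $K$, independently of $x$ and $\xi$, so that with probability at least $1-\epsilon$ we have $\tau>t$, $|X_t-x|<\epsilon$ and $X_t\in K$. Apply the Markov property at time $t$, the first step, and the interior gradient bound for the harmonic function $U^0[u]$. This gives $|U[u](x)-U^0[u](x)|\le C\epsilon+o(1)$. ∎

The first-order part of $M_n$ is

$$V=\sum_{i<j}v^{\alpha\beta}(x_{ij})\,\partial_i^\alpha\partial_j^\beta,\qquad v=\ln|x|\,\delta+\tfrac1{d-1}(\delta-\hat x\hat x).$$

**Lemma 2.** *Let $h\in\mathcal H_k$, and let $w$ solve $\frac12\Delta w=-Vh$ in $B$ with $w=0$ on $S$. Then $U[h]=h-\xi w+o(\xi)$ uniformly on $B\cap\Omega$.*

*Proof.* In $B$ we have $M_nh=\xi Vh+O(\xi^2W)$. By Dynkin's formula and (2.1),

$$U[h]=h-\xi\,\mathbf E_x\int_0^\tau Vh(X_t)\,dt+O(\xi^2).$$

Choose $\psi$ smooth on $\bar B$ with $|Vh-\psi|\le\epsilon W$, and let $w_\psi$ solve the corresponding Dirichlet problem. Then $M_nw_\psi=\psi+O(\xi W)$, so $\mathbf E_x\int_0^\tau\psi\,dt=w_\psi+O(\xi)$. By (2.1), used at $\xi$ and at $0$, replacing $\psi$ by $Vh$ changes each side by at most $C\epsilon$. ∎

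## 3. The collision operator

Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$ in $p_1,\dots,p_n\in\mathbf C^d$. Let $\mathcal I$ be the ideal generated by $\sum p_i$ and $\sum p_i^2$. The pairing $F(\nabla)h(0)$ identifies $\mathcal P_k/\mathcal I$ with the dual of $\mathcal H_k$.

For a pair $i<j$, write $p_i=P+q$ and $p_j=P-q$. Let $\langle\cdot\rangle$ denote the average over unit vectors $\omega\in\mathbf R^d$. Define $\mathcal K=\sum_{i<j}\mathcal K_{ij}$, where

$$\mathcal K_{ij}F=\frac d{d-1}\left\langle p_i\cdot\Pi(\omega)p_j\ \frac{F\big(q-2(\omega\cdot q)\omega\big)-F(q)+2(\omega\cdot q)\,\omega\cdot\nabla_qF}{4(\omega\cdot q)^2}\right\rangle \tag{3.1}$$

and the other variables are held fixed. The reflection of $q$ is an elastic collision of particles $i$ and $j$, as in Kac's model [18].

**Theorem 1.** *Fix $n$, $d$ and an integer $K\ge0$. For small $\xi$, the dimensions of the zero modes of $M_n$ with $0\le\mathrm{Re}\,\sigma\le K+\frac12$ are exactly*

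$$\sigma=k+\xi\mu+o(\xi),\qquad k=0,\dots,K,$$

*where $\mu$ runs over the eigenvalues of $\mathcal K$ on $\mathcal P_k/\mathcal I$. The same holds in each symmetry sector of $S_n\times O(d)$.*

*Proof.* We first solve $\frac12\Delta u=Vh$ for real $h\in\mathcal H_k$. Note that

$$v(x)=\tfrac d{d-1}\big\langle\Pi(\omega)\ln|\omega\cdot x|\big\rangle+\text{const}\cdot\delta. \tag{3.2}$$

Indeed, both sides have the form $(\ln|x|+c)\delta+c'\hat x\hat x$, and both are divergence free, which fixes $c'$. Multiples of $\delta$ do not matter, since $\sum_{i<j}\nabla_i\cdot\nabla_jh=0$.

Fix $i,j,\omega$. Put $y=\omega\cdot x_{ij}$, $a=\omega\cdot(\nabla_i-\nabla_j)$ and $g=\Pi^{\alpha\beta}(\omega)\partial_i^\alpha\partial_j^\beta h$. Since $g$ is harmonic, the finite sum

$$u_\zeta=e^{\zeta y}\sum_{m\ge2}\zeta^{-m}(-a)^{m-2}g$$

satisfies $\frac12\Delta u_\zeta=e^{\zeta y}g$ and $u_\zeta(\lambda x)=\lambda^ku_{\lambda\zeta}(x)$. Expand $u_\zeta=\sum_l\zeta^lu_{(l)}$. The coefficients with $l<0$ are harmonic. The integral

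$$\tilde u=\mathrm{Re}\int_0^\infty\Big[u_{it}-\sum_{l<0}(it)^lu_{(l)}-1_{t<1}\,u_{(0)}\Big]\frac{dt}t$$

converges locally uniformly, and

$$\tfrac12\Delta\tilde u=-(\ln|y|+\text{const})\,g,\qquad\tilde u(\lambda x)=\lambda^k\big(\tilde u-u_{(0)}\ln\lambda\big).$$

By (3.2), $u=-\frac d{d-1}\sum_{i<j}\langle\tilde u\rangle$ solves $\frac12\Delta u=Vh$. It obeys $u(\lambda x)=\lambda^k(u+\ln\lambda\ \Gamma h)$, where

$$\Gamma h=\frac d{d-1}\sum_{i<j}\sum_{m\ge2}\Big\langle\frac{y^m}{m!}(-a)^{m-2}g\Big\rangle .$$

Since $Vh$ is homogeneous, $\Gamma h\in\mathcal H_k$. Transposition replaces $\nabla_i$ by $p_i$ and $x_i$ by $\nabla_{p_i}$. It turns $\Gamma$ into the Taylor series of (3.1). Thus $\mathcal K$ preserves $\mathcal I$, and on the quotient it is the transpose of $\Gamma$.

The function $w+u$ is harmonic with boundary values $u$. Hence $\pi_kw(e^{-1}\cdot)=e^{-k}\Gamma h$, and Lemma 2 gives

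$$Q_1h=e^{-k}h+O(\xi),\qquad\pi_kQ_1h=e^{-k}(h-\xi\,\Gamma h)+o(\xi). \tag{3.3}$$

By Lemma 1, the spectrum of $Q_1$ in $|z|\ge e^{-K-1/2}$ lies in small discs around the points $e^{-k}$, $k\le K$. The associated Riesz projections $\pi_k^\xi$ converge in norm to $\pi_k$. Identify the range of $\pi_k^\xi$ with $\mathcal H_k$ through $h\mapsto\pi_k^\xi h$. Since $(Q_1-e^{-k})\pi_k^\xi h=\pi_k^\xi(Q_1-e^{-k})h$, Eq. (3.3) shows that $Q_1$ acts on that range as $e^{-k}(1-\xi\Gamma+o(\xi))$.

The semigroup $Q_s$ preserves this finite-dimensional range. It is continuous in $s$ there, because each element has the form $Q_1u'$ and $Q_sQ_1u'=U[u'](e^{-1-s}\cdot)$. So $Q_s=e^{-sA}$ on the range. The eigenvectors of $A$ are zero modes, and every zero mode in the strip arises in this way.

For an eigenvalue $\sigma$ of $A$, Lemma 1 gives $e^{-s\sigma}-e^{-sk}\to0$ uniformly for $s\in[1,2]$. Hence $\sigma\to k$, and taking logarithms gives the formula. All operators used commute with $S_n\times O(d)$. ∎

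**Evaluating the average.** Let $Y_l(q)$ be harmonic and homogeneous of degree $l$. Then

$$\mathcal K_{ij}\big[\Phi(q^2)Y_l\big]=p_i\cdot p_j\,\Phi'\,Y_l-\frac{\Phi}{(d-1)(2l+d-2)}\ p_i^\alpha p_j^\beta\,\partial_{q^\alpha}\partial_{q^\beta}Y_l, \tag{3.4}$$

where the last term is absent for $l\le1$. The first term follows because collisions preserve $q^2$.

For the second, it suffices to take $Y_l=(e\cdot q)^l$ with $e^2=0$. We have

$$\big\langle(\omega\cdot e)^m(\omega\cdot q)^m\big\rangle=\frac{m!\,(e\cdot q)^m}{2^m(d/2)_m},$$

and averages with fewer than $m$ factors besides $(\omega\cdot e)^m$ vanish. Use this identity and its polarization in (3.1), with $p_i\cdot\Pi p_j=P^2-q^2-(\omega\cdot P)^2+(\omega\cdot q)^2$. What remains is the Chu–Vandermonde sum

$$\sum_{m\ge2}\frac{(-l)_m}{(d/2)_m}=\frac{4l(l-1)}{d\,(2l+d-2)},$$

which gives (3.4). For $n=2$ we recover $\mu=l(l-1)/[(d-1)(2l+d-2)]$, in agreement with Appendix A of [5].

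**Conservation.** If $f$ is a zero mode, $f(X_t)$ is a local martingale dominated by a power of $\sup_{s\le t}|X_s|$. It is therefore a martingale, and

$$\int f(x)\,P_n(t,x;0,x_0/L)\,d'x=L^{-\sigma}f(x_0). \tag{3.5}$$

If $\sigma$ is not real and $f(x_0)\ne0$, the real part of (3.5) oscillates in $\ln L$ with amplitude proportional to $L^{-\mathrm{Re}\,\sigma}$. In that case **no expansion of $P_n$ in real powers of $L$, with or without logarithms, can hold** when tested against functions of polynomial growth.

## 4. Complex dimensions in three-dimensional flow

**Theorem 2.** *Let $d=3$. For all sufficiently small $\xi>0$, $M_{25}$ has a zero mode that is invariant under $O(3)$ and under permutations of the points, and has dimension*

$$\sigma=28+\xi\,\frac{x-6378}{105}+o(\xi).$$

*Here $x$ is a non-real root of the polynomial (4.5) below.*

The rest of this section is the proof. We find a six-dimensional subquotient of the symmetric, isotropic sector and compute $\mathcal K$ on it.

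**Differential polynomials.** Represent the symmetrization of $\prod p_i^{A_i}$ by $\prod\partial^{A_i}\theta$. Then $\mathcal I$ is spanned by total derivatives and by the variations $\frac d{ds}O(\theta+s\Delta\theta)|_{s=0}$. Write

$$g=\nabla\theta,\quad H=\nabla\nabla\theta,\quad T=\nabla\nabla\nabla\theta,\quad b=\nabla\Delta\theta,\quad t_m=\mathrm{tr}H^m,\quad h_m=g\cdot H^mg.$$

Take $n=2r+3$ and $k=n+3$, with $r\ge3$. In each monomial we suppress the power of $h_0=g^2$ that brings the degree in $\theta$ up to $n$. Set

$$O_1=t_1^3,\quad O_2=h_1t_1^2,\quad O_3=h_1t_2,\quad O_4=h_1^2t_1,\quad O_5=h_1h_2,\quad O_6=h_1^3 .$$

We work modulo $\mathcal I$ and the element $O_*=t_1t_2-t_1^3$.

**The six classes are independent.** Elements of $\mathcal I$ vanish where $\sum p_i=0$ and $\sum p_i^2=0$. On that variety take $p_4=\dots=p_n=\epsilon g$ with $g^2=1$. Let $(p_1,p_2,p_3)$ tend, as $\epsilon\to0$, to a non-zero triple that satisfies the same two constraints.

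Put $\eta_i=p_i^2$ and $z_i=g\cdot p_i$ for this triple. These are arbitrary complex numbers subject to $\sum\eta_i=\sum z_i=0$, and $p_2\cdot p_3=\eta_1$, and so on cyclically. The coefficient of $\epsilon^{n-3}$ in $O_*$ is proportional to $\frac13\sum\eta_i^3-\eta_1\eta_2\eta_3=0$. For $O_1,\dots,O_6$ the coefficients are non-zero multiples of

$$\eta_1\eta_2\eta_3,\quad\sum z_1^2\eta_2\eta_3,\quad\sum z_1^2\eta_1^2,\quad\sum\eta_1z_2^2z_3^2,\quad z_1z_2z_3\sum z_1\eta_1,\quad(z_1z_2z_3)^2,$$

with cyclic sums. They are linearly independent: separate them by degree in $z$, then put $z_1=0$.

**Splitting the operator.** Write $\mathcal K=\mathcal B+\mathcal R$, where $\mathcal B$ is the second-order term of the Taylor series in (3.1). With $\nu=1/[(d-1)(d+2)]$,

$$\mathcal B_{ij}=\tfrac\nu2\big[(d+1)\,p_i\cdot p_j\,\Delta_q-2p_i^\alpha p_j^\beta\,\partial_{q^\alpha}\partial_{q^\beta}\big].$$

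Insert $\nabla_q=\nabla_{p_i}-\nabla_{p_j}$ and sum over all $i,j$. The terms that do not mix $\nabla_{p_i}$ and $\nabla_{p_j}$ contain the factor $\sum p_l$. The other terms act on each pair of derivative indices by $-\nu[(d+1)\mathsf C-1-\mathsf P]$. Here $\mathsf P$ exchanges the two indices, and $\mathsf C$ contracts them and inserts a Kronecker delta.

On an isotropic monomial, whose $k$ indices are contracted in pairs, this gives

$$\mathcal B\equiv\tfrac\nu2\big[k^2-kd(d+1)\big]-2\nu d\,\Sigma . \tag{4.1}$$

The operator $\Sigma$ sums, over all unordered pairs of contractions, the two other ways of pairing their four indices. As a check, $\mathcal R$ vanishes on $h_0^{n/2}$, and (4.1) gives $\mu=-n(n+d)/[2(d+2)]$, the exponent of [6].

Symmetric polynomials are even in $q$, and $\mathcal R_{ij}$ vanishes on polynomials of degree at most two in $q$. So on the $O_m$, $\mathcal R$ acts only on pairs of factors $H$. It acts through the quartic $C(q)$ which is the coefficient of $s^2$ in $O(H+s\,q\otimes q)$.

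For $d=3$, a harmonic quartic $Y_4$ and a symmetric matrix $Y$, Eq. (3.4) gives

$$\mathcal R_{ij}Y_4=\tfrac2{45}\,p_i^\alpha p_j^\beta\,\partial_{q^\alpha}\partial_{q^\beta}Y_4,$$

$$\mathcal R_{ij}\big[q^2\,q\cdot Yq\big]=\tfrac25\big[-4(p_i\cdot p_j)\,q\cdot Yq+(p_i\cdot q)\,p_j\cdot Yq+(p_j\cdot q)\,p_i\cdot Yq\big].$$

Regard $C$ as a symmetric tensor and write $\Delta C=q\cdot Zq$. Then $C-q^2\,q\cdot Yq$ is harmonic for $Y=\frac1{14}(Z-\frac1{10}\mathrm{tr}Z)$. Substituting $q=(p_i-p_j)/2$ and returning to differential polynomials, we get

$$105\,\mathcal RC=28\big[C(T,g)-C(H,H)\big]+\tfrac16\,\varrho\big(Z-\tfrac1{10}\mathrm{tr}Z\big), \tag{4.2}$$

$$\varrho(Y)=-33\,T(g,Y)+35\,\mathrm{tr}(YH^2)+3\,b\cdot Yg-5\,t_1\mathrm{tr}(YH).$$

All the arguments are fully contracted; for example, $T(g,Y)=T_{\alpha\beta\delta}\,g_\alpha Y_{\beta\delta}$.

**The matrix.** Appendix A evaluates (4.1) and (4.2). It shows that $\mathcal KO_*\equiv0$, so $\mathcal K$ descends to our quotient, and that the span of the $O_m$ is invariant. For $r=11$, that is $n=25$ and $k=28$, the matrix of $105\,\mathcal K+6378$ is as follows, with the images of the $O_m$ as columns:

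$$\begin{pmatrix}1611&-84&-56&-12&-3/2&0\\-2772&-48&-306&-336&-171&3\\0&-189&201&-120&-219&-75\\0&0&440&33&-199/2&-162\\0&-840&-1840&-926&-971&-678\\0&0&0&0&-99&-849\end{pmatrix}. \tag{4.3}$$

If a real polynomial $c_0+c_1x+c_2x^2+\cdots$ with $c_0\ne0$ has only real roots $x_i$, then

$$c_1^2-2c_0c_2=c_0^2\sum x_i^{-2}>0. \tag{4.4}$$

The characteristic polynomial of (4.3) is

$$\begin{aligned}&x^6+23x^5-3\,094\,855\,x^4-543\,866\,757\,x^3+1\,032\,284\,445\,390\,x^2\\&\qquad+20\,160\,226\,494\,882\,x+8\,328\,963\,659\,805\,612 .\end{aligned} \tag{4.5}$$

Here $c_1^2<5\cdot10^{26}$, while $2c_0c_2>10^{28}$. So (4.4) fails and there is a non-real root. Theorem 1 completes the proof. ∎

For orientation, the two roots nearest the origin are approximately $-11\pm88i$. They correspond to $\sigma\approx28-(60.8\pm0.8i)\,\xi$.

## 5. Complex dimensions in any space dimension

**Theorem 3.** *For every $d\ge2$ there are $c>0$ and $n_0$ with the following property. For each $n\ge n_0$ and all sufficiently small $\xi>0$, $M_n$ has a zero mode with $|\mathrm{Im}\,\sigma|\ge c\,n\,\xi$.*

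To prove this we use $d$ scalars $\theta=(\theta^1,\dots,\theta^d)$. Differential polynomials of degree $\lambda_a$ in $\theta^a$ represent polynomials $F$ that are symmetric within $d$ groups of variables. On them $\mathcal K$ is a second-order differential operator in the derivatives of $\theta$. It commutes with rotations of space and with linear maps of $\theta$. Define a biderivation by

$$\{O,O'\}=\mathcal K(OO')-O\,\mathcal KO'-O'\,\mathcal KO.$$

**A space of fixed dimension.** Where $\nabla\theta$ is invertible, the Gram–Schmidt process gives

$$\theta(x)-\theta(0)=\beta\,\Theta(Rx),\qquad\Theta(x)=x+\phi_2(x)+\phi_3(x)+\cdots .$$

Here $\beta$ is lower triangular with positive diagonal, $R\in O(d)$, and $\phi_m$ is homogeneous of degree $m$.

Let $\mathcal V$ consist of sums $o$ of a linear form in $\phi_3$ and a quadratic form in $\phi_2$. We require $o$ to be invariant under $\Theta(x)\mapsto\varepsilon\Theta(\varepsilon x)$ for all diagonal sign matrices $\varepsilon$. For even $\lambda_a$, put $\beta^\lambda=\prod\beta_{aa}^{\lambda_a}$. The functions $\beta^\lambda o$ are characterized by $O(d)$-invariance, by their character under triangular maps of $\theta$, and by having two more derivatives than fields. So $\mathcal K$ preserves $\beta^\lambda\mathcal V$.

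Let $\Delta_a$ be the Gram determinant of $\nabla\theta^1,\dots,\nabla\theta^a$, with $\Delta_0=1$. The $a$-th rows of $\beta^{-1}$ and $R$ are polynomials divided by $(\Delta_{a-1}\Delta_a)^{1/2}$. Sign invariance cancels the square roots in $o$. Also $\beta^\lambda=\prod\Delta_a^{(\lambda_a-\lambda_{a+1})/2}$, with $\lambda_{d+1}=0$. Therefore $\beta^\lambda o$ is a polynomial once all the gaps $\lambda_a-\lambda_{a+1}$ are large. It then represents an element of $\mathcal P_{n+2}$, with $n=\sum\lambda_a$.

The same covariance gives $\mathcal K\beta^\lambda=\mu(\lambda)\beta^\lambda$ with $\mu(\lambda)$ real. Thus

$$\beta^{-\lambda}\mathcal K(\beta^\lambda o)=\mu(\lambda)\,o+\mathcal T_\lambda o+\mathcal Ko,\qquad\mathcal T_\lambda o=\sum_a\lambda_a\{\ln\beta_{aa},o\}. \tag{5.1}$$

The last term does not depend on $\lambda$, while $\mathcal T_\lambda$ is linear in $\lambda$.

**The linear term.** Since $\mathcal T_\rho$ is a derivation, it preserves the quadratic forms in $\phi_2$. We compute it on the quotient. Regard $\rho$ as a positive diagonal matrix and write $o=\sum_a\rho_a\varphi^a(\partial)\phi_3^a$, with $\varphi(p)$ a vector of cubic polynomials.

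At $\nabla\theta=1$, the differential of $\ln\beta_{aa}$ equals that of $\partial_a\theta^a$. We therefore insert $F=\varphi^c(p_1)\,p_2^a$ in (3.1), and keep the terms linear in $p_2$ and those linear in $p_1$. They give the two averaged terms in (5.2) below.

Inserting $F=p_1^\alpha p_2^a$ shows that the derivation also moves $\nabla\theta$, and hence $\beta$, with the diagonal velocity $-\nu(d\rho-\mathrm{tr}\rho)$. This gives the first term. With $t=\omega\cdot p$ and $p_\perp=p-t\omega$, the result is

$$\mathcal T_\rho\varphi=\nu(d\rho-\mathrm{tr}\rho)\varphi+\frac d{d-1}\Big\langle\frac{p_\perp\cdot\rho\,\omega}t\big[\varphi(p_\perp)-\varphi(p)\big]+t\,\big(p_\perp\cdot\rho\,\varphi(\omega)\big)\,p_\perp\Big\rangle. \tag{5.2}$$

Appendix B shows that (5.2) has a non-real eigenvalue for $\rho=\mathrm{diag}(2,\dots,2,1)$. This persists for a nearby $\rho$ with strictly decreasing rational entries. Take $\lambda=N\rho$, with $N$ in an arithmetic progression that makes all $\lambda_a$ even integers. For large $N$, Eq. (5.1) gives an eigenvalue of $\mathcal K$ on $\mathcal P_{n+2}$ with imaginary part at least $c'n$, where $c'>0$.

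**Passing to the quotient.** The operator $\mathcal K$ commutes with multiplication by $\sum p_i$. By (3.4),

$$\mathcal K\big(F\textstyle\sum p_i^2\big)\equiv\big(\sum p_i^2\big)(\mathcal K-1)F\quad\text{modulo }\sum p_i.$$

By induction on the degree, every eigenvalue of $\mathcal K$ on $\mathcal P_k$ differs by an integer from an eigenvalue on some $\mathcal P_{k'}/\mathcal I$. Theorem 1 now proves the claim along an arithmetic progression of $n$. Zero modes of $M_n$ are also zero modes of $M_{n+1}$, which covers the remaining $n$. ∎

## 6. Conclusions

We have determined to first order in $\xi$ the dimensions on which all the towers in (1.1) are built. They are given by the collision operator (3.1), or equivalently by (3.4). Its spectrum is not real in any space dimension $d\geq2$, and in three dimensions it is not real even in the isotropic, permutation-symmetric sector. Complex pairs do not need a crossing at finite roughness: they are present for arbitrarily small $\xi>0$. By (3.5), they produce log-periodic terms in Lagrangian statistics.

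We have not estimated how small $\xi$ must be, and we do not claim that $n=25$ is minimal. The mode of Theorem 2 is subleading and involves an odd number of points. Whether complex modes enter the even-order structure functions of a single forced scalar, the particular case emphasized in [5], remains open.

## Appendix A

We derive (4.3). Put $r_1=r-1$ and $r_2=r-2$. The sign $\equiv$ means equality modulo $\mathcal I$ and $O_*$.

**Relations.** The divergence of $h_0^r\,\mathrm{cof}(H)g$ is $(2r+3)h_0^r\det H$, so $\det H\equiv0$. Varying $h_0^{r+1}t_1$ along $\Delta\theta$ and integrating by parts gives $t_1\,g\cdot b\equiv b\cdot Hg$. Comparing the divergences of $t_1^2g$ and $t_1Hg$ then gives $h_2t_1\equiv O_2$. The Cayley–Hamilton theorem yields

$$t_3\equiv O_1,\qquad h_3\equiv\tfrac12(O_2+O_3).$$

The divergences of $t_1^2g$, $t_2g$, $h_2g$, $h_1Hg$, $t_1h_1g$ and $h_1^2g$ give, in that order,

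$$\begin{aligned}
t_1\,g\cdot b&\equiv-\tfrac12O_1-rO_2,\\
T(g,H)&\equiv-\tfrac12O_1-rO_3,\\
T(g,g,Hg)&\equiv-O_2-\tfrac12O_3-r_1O_5,\\
h_1\,g\cdot b&\equiv-\tfrac32O_3-r_1O_5,\\
t_1T(g,g,g)&\equiv-3O_2+\tfrac32O_3-2r_1O_4+r_1O_5,\\
h_1T(g,g,g)&\equiv-\tfrac12O_4-2O_5-r_2O_6 .
\end{aligned}$$

**The operator $\Sigma$.** Two contractions in different factors contribute

$$t_lt_m\to2lm\,t_{l+m},\qquad t_lh_m\to2l(m+1)h_{l+m},\qquad h_lh_m\to2\sum_{i=0}^l\sum_{j=0}^mh_{i+j}h_{l+m-i-j}.$$

The suppressed factors $h_0$ must be included here. Two contractions within one factor contribute

$$t_2\to t_2+t_1^2,\qquad h_1\to h_1+t_1h_0,\qquad h_2\to3h_2+2t_1h_1+t_2h_0 .$$

The coefficients of $(\Sigma-rr_1)O$ are therefore as follows. The last column gives the quartic of $O$, in the notation of the second table.

| $O$ | $O_1$ | $O_2$ | $O_3$ | $O_4$ | $O_5$ | $O_6$ | quartic |
|---|---|---|---|---|---|---|---|
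| $O_1$ | $6$ | $6r$ | 0 | 0 | 0 | 0 | $3C_1$ |
| $t_1t_2$ | $6$ | $4r$ | $2r$ | 0 | 0 | 0 | $C_1+2C_3$ |
| $O_2$ | $1$ | $2r+7$ | $2$ | $4r_1$ | 0 | 0 | $C_2+2C_4$ |
| $O_3$ | $1$ | $5$ | $2r+4$ | 0 | $4r_1$ | 0 | $C_2+2C_9$ |
| $O_4$ | 0 | $6$ | 0 | $4r_1$ | $8$ | $2r_2$ | $C_6+2C_5$ |
| $O_5$ | 0 | $3$ | $3$ | $2$ | $4r+2$ | $2r_2$ | $C_5+2C_8$ |
| $O_6$ | 0 | 0 | 0 | $3$ | $12$ | $6r-9$ | $3C_7$ |

**The operator $\mathcal R$.** Put $z=g\cdot q$ and $w=g\cdot Hq$. For $C=q^2\,q\cdot Yq$, Eq. (4.2) reduces to

$$21\big[-3T(g,Y)+3\,\mathrm{tr}(YH^2)+b\cdot Yg-t_1\mathrm{tr}(YH)\big].$$

For the other quartics it requires the following data.

| $C$ | $C(T,g)$ | $C(H,H)$ | $\Delta C$ |
|---|---|---|---|
| $z^4$ | $T(g,g,g)$ | $h_1^2$ | $12z^2$ |
| $z^3w$ | $\frac34T(g,g,Hg)+\frac14h_1T(g,g,g)$ | $h_1h_2$ | $6zw+6h_1z^2$ |
| $z^2\,q\cdot Hq$ | $\frac12T(g,H)+\frac12T(g,g,Hg)$ | $\frac13h_1t_2+\frac23h_3$ | $2\,q\cdot Hq+8zw+2t_1z^2$ |

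Using the relations above, the coefficients of $105\,\mathcal RC$ are:

| $C$ | $O_1$ | $O_2$ | $O_3$ | $O_4$ | $O_5$ | $O_6$ |
|---|---|---|---|---|---|---|
| $C_1=t_1q^4$ | $63$ | $42r$ | 0 | 0 | 0 | 0 |
| $C_2=h_1q^4$ | 0 | $-21$ | $126$ | 0 | $42r_1$ | 0 |
| $C_3=q^2\,q\cdot Hq$ | $63$ | $-21r$ | $63r$ | 0 | 0 | 0 |
| $C_4=t_1q^2z^2$ | $-\frac{21}2$ | $231-21r$ | $-\frac{189}2$ | $126r_1$ | $-63r_1$ | 0 |
| $C_5=h_1q^2z^2$ | 0 | 0 | $-\frac{63}2$ | $\frac{21}2$ | $210-21r$ | $63r_2$ |
| $C_6=t_1z^4$ | $-12$ | $174-12r$ | $-57$ | $76r-104$ | $-38r_1$ | 0 |
| $C_7=h_1z^4$ | 0 | $1$ | $-25$ | $9$ | $158-12r$ | $38r-104$ |
| $C_8=z^3w$ | $-\frac34$ | $\frac{51-3r}2$ | $\frac34$ | $8$ | $\frac{115+3r}2$ | $26r_2$ |
| $C_9=z^2\,q\cdot Hq$ | $\frac72$ | $81-6r$ | $-\frac{21}2-3r$ | $22r_1$ | $13r_1$ | 0 |

By (4.1),

$$105\,\mathcal K\equiv\tfrac{21}4(k^2-12k)-63rr_1-63(\Sigma-rr_1)+105\,\mathcal R .$$

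The tables give the same image for $t_1t_2$ as for $O_1$, so $\mathcal KO_*\equiv0$. For $r=11$ the constant equals $-4578$, and the tables give (4.3).

## Appendix B

Let $e$ be the last coordinate vector and $\rho=2-e\otimes e$. Put $z=e\cdot p$ and $w=e\cdot\omega$, so that $p_\perp\cdot\rho\,\omega=-(z-tw)w$.

For any $\rho$ we have $\frac d{d-1}\langle(p_\perp\cdot\rho\,\omega)\,\omega\rangle=\nu(d\rho-\mathrm{tr}\rho)p$. Hence (5.2) gives, for a scalar quadratic $\psi$,

$$\mathcal T_\rho(p\,\psi)=\frac d{d-1}\Big\langle\frac{p_\perp\cdot\rho\,\omega}t\big[\psi(p_\perp)+\psi(t\omega)-\psi(p)\big]p_\perp\Big\rangle .$$

In particular, $\mathcal T_\rho(p\,p^2)=0$ and

$$\mathcal T_\rho(p\,z^2)=\frac{2d}{d-1}\big\langle(z-tw)^2w^2p_\perp\big\rangle .$$

For a scalar cubic $\psi$,

$$\mathcal T_\rho(e\,\psi)=-\frac{e\,\psi}{d+2}+\frac d{d-1}\Big\langle(z-tw)\Big[t\,\psi(\omega)\,p_\perp-\frac wt\big(\psi(p_\perp)-\psi(p)\big)e\Big]\Big\rangle .$$

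The spherical average of a monomial of degree $2m$ in $\omega$ is its standard Gaussian average divided by $d(d+2)\cdots(d+2m-2)$. The Gaussian averages follow from Wick's rule, with $\mathbf Et^2=p^2$, $\mathbf Ew^2=1$, $\mathbf E\,tw=z$ and $\mathbf E\,\omega f(t,w)=p\,\mathbf E\,\partial_tf+e\,\mathbf E\,\partial_wf$.

Set $\varphi_1=p\,z^2$, $\varphi_2=e\,z\,p^2$ and $\varphi_3=e\,z^3$. All three are sign invariant. Let $\mathcal N=(d-1)(d+2)(d+4)(d+6)\,\mathcal T_\rho$. Modulo $p\,p^2$ we obtain

$$\begin{aligned}
\mathcal N\varphi_1&=2(d^3+5d^2-2d-12)\,\varphi_1+12d\,\varphi_2-4d(d+4)\,\varphi_3,\\
\mathcal N\varphi_2&=(d+6)\big[(d^2+2d-2)(\varphi_1+\varphi_3)-3(d-1)\varphi_2\big],\\
\mathcal N\varphi_3&=3d(d+4)\,\varphi_1+9(d+5)\,\varphi_2+(2d^3+9d^2-20d-48)\,\varphi_3 .
\end{aligned}$$

Subtract the first diagonal entry from $\mathcal N$. The characteristic polynomial becomes $x^3+c_2x^2+c_1x+c_0$, with

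$$\begin{aligned}
c_2&=2d^3+14d^2+27d-18,\\
c_1&=2d^5+36d^4+150d^3+68d^2-606d-468,\\
c_0&=12d\,(2d^6+28d^5+138d^4+272d^3+130d^2-300d-432).
\end{aligned}$$

For $d=2$ and $d=3$, the triple $(c_2,c_1,c_0)$ equals $(108,\,432,\,117504)$ and $(243,\,5778,\,958392)$, respectively. In both cases $c_1^2<2c_0c_2$.

For $d\ge4$ we use

$$0<c_1<2d^2(d+6)^3,\qquad c_2\ge2d^2(d+6),\qquad c_0\ge24d^5(d+6)^2 .$$

Since $24d^3>(d+6)^3$, again $c_1^2<2c_0c_2$. By (4.4), $\mathcal T_\rho$ has a non-real eigenvalue for every $d\ge2$.

## References

1. R. H. Kraichnan, Phys. Fluids **11** (1968), 945.
2. K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75** (1995), 3834.
3. M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52** (1995), 4924.
4. B. Shraiman and E. Siggia, C. R. Acad. Sci. **321** (1995), 279.
5. D. Bernard, K. Gawędzki and A. Kupiainen, *Slow modes in passive advection*, J. Stat. Phys. **90** (1998), 519.
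6. D. Bernard, K. Gawędzki and A. Kupiainen, Phys. Rev. E **54** (1996), 2564.
7. L. Ts. Adzhemyan, N. V. Antonov and A. N. Vasil'ev, Phys. Rev. E **58** (1998), 1823.
8. L. Ts. Adzhemyan et al., *Calculation of the anomalous exponents in the rapid-change model of passive scalar advection to order $\varepsilon^3$*, arXiv:nlin/0106023.
9. A. Kupiainen and P. Muratore-Ginanneschi, *Scaling, renormalization and statistical conservation laws in the Kraichnan model of turbulent advection*, arXiv:nlin/0603031.
10. O. Gat, V. S. L'vov and I. Procaccia, *Perturbative and non-perturbative analysis of the third order zero modes in the Kraichnan model*, arXiv:chao-dyn/9701016.
11. G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73** (2001), 913.
12. Y. Le Jan and O. Raimond, Ann. Probab. **30** (2002), 826.
13. V. Hakulinen, *Passive advection and the degenerate elliptic operators $M_n$*, arXiv:math-ph/0210001.
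14. S. Armstrong and S. Zahedi, *Anomalous scaling of structure functions in self-similar random incompressible flows*, arXiv:2612.50939.
15. T. Dombre, *Bose-like condensation of Lagrangian particles and higher-order statistics in passive scalar turbulent advection*, arXiv:1008.3971.
16. M. Hogervorst, S. Rychkov and B. C. van Rees, *Unitarity violation at the Wilson–Fisher fixed point in $4-\epsilon$ dimensions*, arXiv:1512.00013.
17. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, Springer, Ch. XI.
18. M. Kac, *Foundations of kinetic theory*, Proc. Third Berkeley Symp., vol. 3 (1956), 171.
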